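\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{method}{Method}

\newcommand{\alg}[1]{\textnormal{\textsc{#1}}}
\newcommand{\aN}{\alpha^{\mathrm{Null}}}
\newcommand{\aV}{\alpha^{\mathrm{VB}}}
\newcommand{\aS}{\alpha^{\mathrm{SR}}}
\newcommand{\aF}{\alpha^{\mathrm{FR}}}
\newcommand{\mS}{m^{\mathrm{SR}}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Core Guarantees for Mixed Voting Rules\\ in Participatory Budgeting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixed voting rule for Participatory Budgeting (PB) lets one rule, such as \alg{Greedy}, spend part of the budget and asks a second rule to restore proportionality. Existing guarantees for such rules concern variants of EJR+. We determine what can be guaranteed for the \emph{core}. We introduce a square-root method for dividing the remaining budget among the voters, and use it to complete any set of pre-selected projects to an outcome in the $\alpha$-budget core up to one project. The share $\alpha$ is explicit, and the result holds for all additive satisfaction functions. For every rational profile of Value-Based payments, we show that no rule can guarantee a larger share. Our share is at least half of the one known for EJR+, and this factor is tight. We also determine the worst-case trade-off between the core and utilitarian welfare. Suppose that, at the welfare optimum, the average voter approves a fraction $\omega\le 1/2$ of the budget. Then a two-stage rule starting with \alg{Greedy} reaches the $\alpha$-budget core with utilitarian ratio $1-\alpha(1-\omega)$, both up to one project. No rule does better, even if it only has to protect individual voters.
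\end{abstract}

\section{Introduction}

In Participatory Budgeting (PB), the residents of a city vote on which projects to fund. Most cities use the \alg{Greedy} rule, which favors utilitarian welfare but can leave minorities with nothing. \citet{BBU26} proposed a compromise. In their \emph{mixed voting rules}, a first rule spends some of the money, and a proportional rule spends the rest while taking the earlier choices into account. Their main theorem shows how to do this for the Method of Equal Shares (\alg{MES}): charge each voter for the pre-selected projects she approves, at a bounded rate per unit of satisfaction, and give the remaining money to the voters who were charged least. If every voter ends up with at least an $\alpha$ fraction of her fair share, the outcome satisfies $\alpha$-budget EJR+ up to any project.

This raises two questions. The first concerns the strength of the guarantee. EJR+ protects groups that agree on an unfunded project. The central stability notion in PB is the \emph{core}, which protects every group that could do better with its own share of the budget, whether or not its members agree on anything. How much of the core can a second stage recover? The second question concerns the idea of mixing itself. Experiments suggest that mixed rules balance welfare and proportionality well. Could a rule of a different kind guarantee a better balance?

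Compensation is harder for the core because well-served voters can still be recruited by a deviating group. Such a voter receives no money in the second stage. However, she may be willing to give up her pre-selected projects for others that also benefit a poorly served group, and she brings her whole share of the budget with her. The second stage must therefore spend some money on voters who seem to need none. We find out exactly how much.

\paragraph{Our Contribution}
We adapt a core rule to the mixed framework and define two ways to set its voter budgets (Section~\ref{sec:methods}). The \alg{Square-Root} method completes every pre-selected set to an outcome in the $\aS$-budget core up to one project, for an explicit share $\aS$ (Theorem~\ref{thm:main}). Like the EJR+ guarantee, this share depends only on the voter payments and on the available budget. We prove that it is the best possible guarantee of this form, for every rational payment profile (Theorem~\ref{thm:optimal}). In particular, passing from EJR+ to the core costs a factor of at most two, and this is tight (Corollary~\ref{cor:two}). The simpler \alg{Flat-Rate} method answers the second question when $\omega\le1/2$: preceded by \alg{Greedy}, it has the optimal worst-case welfare among \emph{all} rules, at every level of proportionality (Theorem~\ref{thm:welfare}). We then discuss multiwinner voting, where we obtain the exact $\alpha$-budget core, and general satisfaction functions (Section~\ref{sec:extensions}). We do not claim that our rules run in polynomial time. Two auxiliary proofs are in Appendix~\ref{app:proofs}.

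\paragraph{Related Work}
The core was brought to PB by \citet{FGM16} and to approval-based committee elections by \citet{ABC17}. Additive relaxations of it go back to \citet{FMS18}. With cost satisfaction the exact core can be empty \citep{Maly25}, and \alg{MES} only approximates it within a logarithmic factor \citep{PS20,PPS21}. Recently, \citet{BGP26} proved that every approval-based committee election has a core outcome, and \citet{Sko26} extended their technique to the core up to one project in PB. We use Skowron's result as a black box. Certifying the core by personalized prices is due to \citet{Fol70}. The welfare cost of proportionality has been bounded in terms of the committee size or the project costs \citep{LS20,EFI24,BP24,BBP26}. Our bound is instead in terms of how popular the best projects are, and it covers every budget share $\alpha$. The mixed framework, the \alg{Value-Based} payments and the $\alpha$-budget axioms are due to \citet{BBU26}.

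\section{Preliminaries}\label{sec:prelim}

An instance consists of voters $N=\{1,\dots,n\}$, a finite set of projects $P$ with costs $c(p)>0$, approval sets $A_i\subseteq P$, and a budget $B>0$. We write $N_p$ for the supporters of $p$, and assume that all sets $A_i$ and $N_p$ are non-empty. Until Section~\ref{sec:extensions}, voters have \emph{cost satisfaction}: $\mu_i(p)=c(p)$ if $p\in A_i$, and $\mu_i(p)=0$ otherwise. All functions of projects are extended additively to sets. We write $(y)_+=\max\{y,0\}$.

An outcome $W\subseteq P$ is \emph{feasible} if $c(W)\le B$. Its \emph{utilitarian welfare} is $uw(W)=\sum_i\mu_i(W)$, and its \emph{utilitarian ratio} is $uw(W)$ divided by the largest welfare of a feasible outcome. The \emph{value} of a project is $v(p)=uw(p)/c(p)=|N_p|$. Let $\delta_i=\max_{p\in P}\mu_i(p)$ be the most that a single project can give to voter $i$.

\begin{definition}\label{def:core}
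A non-empty group $S\subseteq N$ and a set $T\subseteq P$ form a \emph{deviation} from $W$ if $\mu_i(T)\ge\mu_i(W)+\delta_i$ for all $i\in S$. The outcome $W$ is in the \emph{$\alpha$-budget core up to one project} if every deviation $(S,T)$ has $c(T)>\alpha|S|B/n$.
\end{definition}

For $\alpha=1$ this is the notion of \citet{Sko26}. The property is preserved when projects are added to $W$. For comparison, $W$ satisfies \emph{$\alpha$-budget EJR+ up to any project} if for every $p\notin W$, every non-empty $S\subseteq N_p$ contains a voter with $\mu_i(W)+c(p)>\alpha|S|B/n$ \citep{BP23,BBU26}.

\paragraph{Mixed Voting Rules.}
A mixed rule runs several rules in sequence. Each rule $R$ receives the set $P_0$ of projects selected so far and a rule budget $B_R$ with $c(P_0)\le B_R\le B$. It returns a superset of $P_0$ of cost at most $B_R$. We call $b=B_R-c(P_0)$ its \emph{available budget}. A proportional rule that ignores $P_0$ secures the share $\aN=b/B$.

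\paragraph{Greedy Rule.}
\alg{Greedy} considers the projects in order of non-increasing value. A \emph{greedy prefix} is an initial segment of this order. Feasible greedy prefixes are the outcomes of \alg{Greedy} with early stopping.

\paragraph{Value-Based Payments \citep{BBU26}.}
For $p\notin P_0$, let $U(p)=\{q\in P_0: v(q)\ge v(p)\}$. The \emph{threshold value} is
\[
v^*=\max\{v(p): p\in P\setminus P_0,\ c(U(p))+c(p)\le B_R\},
\]
or $0$ if there is no such project. Voter $i$ pays $\pi_i(q)=\mu_i(q)/\max\{v(q),v^*\}$ for $q\in P_0$, and $\pi_i=\pi_i(P_0)$ in total. Thus
\begin{equation}\label{eq:cap}
\sum_{i\in N}\pi_i(q)\le c(q)\qquad\text{for all }q\in P_0 .
\end{equation}
The \emph{rebalancing step} chooses voter budgets $b_i\ge0$ with $\sum_ib_i=b$ that maximize $\min_i(\pi_i+b_i)$. Let $\aV$ be $n/B$ times this minimum. With these budgets, \alg{MES} achieves $\aV$-budget EJR+ up to any project.

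\section{A Core Rule in the Mixed Rules Framework}\label{sec:methods}

Our second stage needs a rule that accepts unequal voter budgets. It must also satisfy more than the core: a deviation that multiplies a voter's satisfaction by some factor should cost that multiple of her budget. The next lemma provides such a rule. We derive it in Appendix~\ref{app:proofs} from the payment systems of \citet{Sko26}.

\begin{lemma}\label{lem:stable}
For all $Q\subseteq P$ and all voter budgets $b_i\ge 0$, there is a set $W'\subseteq Q$ with $c(W')\le\sum_ib_i$ such that the numbers $x_i=\mu_i(W')+\delta_i$ satisfy the following.
\begin{enumerate}
\item[(S1)] If $T\subseteq Q$ and $\emptyset\ne S\subseteq N$ satisfy $\mu_i(T)\ge x_i$ for all $i\in S$, then $c(T)>\sum_{i\in S}b_i\,\mu_i(T)/x_i$.
\item[(S2)] If $p\in Q\setminus W'$, then $c(p)\ge\sum_{i\in N}b_i\,\mu_i(p)/x_i$.
\end{enumerate}
\end{lemma}

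Given $P_0$ and voter budgets summing to $b$, the rule \alg{Stable} applies Lemma~\ref{lem:stable} to $Q=P\setminus P_0$ and returns $P_0\cup W'$. We define two methods for choosing the voter budgets.

\begin{method}[\alg{Square-Root}]
Compute the \alg{Value-Based} payments $\pi_i$. Choose $\theta\in[0,1]$ and budgets $b_i\ge0$ with $\sum_ib_i=b$ so as to maximize the number $m$ subject to
\begin{equation}\label{eq:sr}
\pi_i+\theta b_i\ \ge\ m
\qquad\text{and}\qquad
\sqrt{(1-\theta)\pi_i}+\sqrt{\theta b_i}\ \ge\ \sqrt m
\qquad\text{for all } i\in N.
\end{equation}
The maximum exists by compactness. We denote it by $\mS(\pi,b)$ and set $\aS=n\,\mS(\pi,b)/B$. \hfill$\diamond$
\end{method}

Solving \eqref{eq:sr} for $\theta b_i$ shows that $m$ is attainable with parameter $\theta$ if and only if
\begin{equation}\label{eq:phi}
\sum_{i\in N}\varphi_\theta(m,\pi_i)\le\theta b,
\qquad\text{where}\quad
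\varphi_\theta(m,\pi)=\max\Big\{m-\pi,\ \big(\sqrt m-\sqrt{(1-\theta)\pi}\big)_+^2\Big\}.
\end{equation}
Hence $\mS$ depends only on the distribution of the payments and on $b/n$.

\begin{method}[\alg{Flat-Rate}]
Charge each voter $\bar\pi_i=\mu_i(P_0)/n$, and apply the usual rebalancing step to these payments. We set $\aF=n\min_i(\bar\pi_i+b_i)/B$. \hfill$\diamond$
\end{method}

\begin{example}
Let $B_R=B=n$. Suppose that the first rule spent half of the budget and that every voter has $\pi_i=1/2$. Then $\aN=0.5$ and $\aV=1$. With $b_i=1/2$ and $\theta=4/5$, both conditions in \eqref{eq:sr} hold with equality for $m=0.9$. Decreasing $\theta$ breaks the first condition and increasing it breaks the second, so $\aS=0.9$. \hfill$\diamond$
\end{example}

\begin{proposition}\label{prop:compare}
We always have $\max\{\aN,\aV/2\}\le\aS\le\aV$. If $P_0\ne\emptyset$ and $b>0$, then $\aS>\aN$.
\end{proposition}

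\begin{proof}
The choice $\theta=1$ and $b_i=b/n$ gives $\aS\ge\aN$. With $\theta=1/2$ and the budgets from the rebalancing step, \eqref{eq:sr} holds for $m=\frac12\min_i(\pi_i+b_i)$, so $\aS\ge\aV/2$. The first condition in \eqref{eq:sr} implies $m\le\pi_i+b_i$, so $\aS\le\aV$.

For the last claim, take $m=b/n$ and $\theta=1-\eta$. Every term in \eqref{eq:phi} is at most $m$, and a voter with $\pi_i>0$ contributes $m-\Omega(\sqrt\eta)$ as $\eta\to0$. The right-hand side is $nm-\eta b$. For small $\eta>0$ the inequality is therefore strict, and $m$ can be increased.
\end{proof}

\section{Core Guarantees}\label{sec:core}

We first show that both methods deliver the shares defined above. As the core is preserved under adding projects, it suffices to consider the outcome $W=P_0\cup W'$ of \alg{Stable} itself.

\begin{theorem}\label{thm:main}
If a mixed rule contains \alg{Stable} with the \alg{Square-Root} method, then its outcome is in the $\aS$-budget core up to one project.
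\end{theorem}

The proof combines two lower bounds on the cost of a deviation. If a voter gained little in the second stage, then (S1) makes her expensive to recruit. If she gained a lot, then she is expensive because the remaining projects have limited value. The parameter $\theta$ weighs the two bounds.

\begin{proof}
Let $m=\mS(\pi,b)$, and let $(S,T)$ be a deviation from $W$. We show that $c(T)>m|S|$. Put $T_1=T\setminus P_0$, which is non-empty because $T\not\subseteq W$. Following \citet{BBU26}, we treat projects above the threshold value separately.

\medskip\noindent\textbf{Case 1:} $v(p)\le v^*$ for all $p\in T_1$.

In particular, $v^*>0$. For $i\in S$, let $z_i=x_i/v^*>0$ and $a_i=\pi_i(P_0\setminus T)\in[0,\pi_i]$. Subtracting $\mu_i(T\cap P_0)$ from both sides of $\mu_i(T)\ge\mu_i(P_0)+x_i$ gives
\begin{equation}\label{eq:need}
\mu_i(T_1)\ \ge\ x_i+\mu_i(P_0\setminus T).
\end{equation}
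Voters pay at most $1/v^*$ per unit of satisfaction, so $\mu_i(T_1)\ge v^*(z_i+a_i)$. By (S1) and by the assumption of this case, respectively,
\[
c(T_1)>\sum_{i\in S}b_i\Big(1+\frac{a_i}{z_i}\Big)
\qquad\text{and}\qquad
c(T_1)\ge\frac{uw(T_1)}{v^*}\ge\sum_{i\in S}(z_i+a_i).
\]
Take $\theta$ times the first inequality plus $1-\theta$ times the second. The AM--GM inequality gives $\theta b_ia_i/z_i+(1-\theta)z_i\ge2\sqrt{\theta(1-\theta)b_ia_i}$, and hence
\[
c(T_1)>\sum_{i\in S}\Big(\sqrt{(1-\theta)a_i}+\sqrt{\theta b_i}\Big)^2 .
\]
This is strict also for $\theta=0$, because $z_i>0$. By \eqref{eq:cap}, we have $c(T\cap P_0)\ge\sum_{i\in S}(\pi_i-a_i)$. Therefore $c(T)>\sum_{i\in S}f_i(a_i)$, where
\[
f_i(a)=\pi_i-a+\Big(\sqrt{(1-\theta)a}+\sqrt{\theta b_i}\Big)^2 .
\]
The function $f_i$ is an affine function plus a non-negative multiple of $\sqrt a$, so it is concave. The two conditions in \eqref{eq:sr} say that $f_i(0)\ge m$ and $f_i(\pi_i)\ge m$. Thus $f_i(a_i)\ge m$, and $c(T)>m|S|$.

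\medskip\noindent\textbf{Case 2:} $v(p)>v^*$ for some $p\in T_1$.

Choose $p\in T_1$ of maximum value, and let $U=U(p)$ and $T'=T\setminus\{p\}$. By the definition of $v^*$ and by \eqref{eq:cap},
\begin{equation}\label{eq:big}
c(p)>B_R-c(U)=b+c(P_0\setminus U)\ge\sum_{i\in S}\big(b_i+\pi_i(P_0\setminus U)\big).
\end{equation}
Every $i\in S$ has $\mu_i(p)\le\delta_i$, so $\mu_i(T')\ge\mu_i(W)\ge\mu_i(U)$, and hence $\mu_i(T'\setminus U)\ge\mu_i(U\setminus T')$. Projects in $T'\setminus U$ have value at most $v(p)$, and projects in $U$ have value at least $v(p)$. It follows that
\[
c(T'\setminus U)\ge\sum_{i\in S}\frac{\mu_i(T'\setminus U)}{v(p)}\ge\sum_{i\in S}\frac{\mu_i(U\setminus T')}{v(p)}\ge\sum_{i\in S}\pi_i(U\setminus T').
\]
Moreover, $c(T'\cap U)\ge\sum_{i\in S}\pi_i(T'\cap U)$ by \eqref{eq:cap}. Adding these two bounds to \eqref{eq:big} gives $c(T)>\sum_{i\in S}(\pi_i+b_i)\ge m|S|$.
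\end{proof}

The \alg{Flat-Rate} method charges so little that the usual rebalancing step is safe.

\begin{proposition}\label{prop:flat}
If a mixed rule contains \alg{Stable} with the \alg{Flat-Rate} method, then its outcome is in the $\aF$-budget core up to one project.
\end{proposition}

\begin{proof}
Let $m=\min_i(\bar\pi_i+b_i)$, and suppose that a deviation $(S,T)$ has $c(T)\le m|S|$. Every $i\in S$ has $\mu_i(P_0)+x_i\le\mu_i(T)\le c(T)\le mn$, and so $x_i\le n(m-\bar\pi_i)\le nb_i$. Inequality \eqref{eq:need} holds for every deviation, so (S1) gives
\[
c(T\setminus P_0)>\sum_{i\in S}\Big(b_i+\frac{b_i}{x_i}\,\mu_i(P_0\setminus T)\Big)\ge\sum_{i\in S}\Big(b_i+\frac{\mu_i(P_0\setminus T)}{n}\Big).
\]
Adding $c(T\cap P_0)\ge\sum_{i\in S}\mu_i(T\cap P_0)/n$ yields $c(T)>\sum_{i\in S}(\bar\pi_i+b_i)\ge m|S|$, a contradiction.
\end{proof}

We now show that Theorem~\ref{thm:main} cannot be improved for any rational payment profile. The bound applies to every way of completing $P_0$, including ways that use no voter budgets at all. Recall that replicating the voters and the available budget leaves $\mS$ unchanged.

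\begin{theorem}\label{thm:optimal}
Let $\pi_1,\dots,\pi_n\ge0$ and $b>0$ be rational, and let $m>\mS(\pi,b)$. For some $K\in\mathbb N$, there is an instance with $Kn$ voters and equal project costs, together with a greedy prefix $P_0$ (for a suitable tie-breaking order), such that:
\begin{enumerate}
\item[(i)] $B_R=B=c(P_0)+Kb$, and the \alg{Value-Based} payments consist of $K$ copies of $(\pi_1,\dots,\pi_n)$;
\item[(ii)] every feasible outcome containing $P_0$ has a deviation $(S,T)$ with $c(T)\le m|S|$.
\end{enumerate}
\end{theorem}

The construction starts from the dual of \eqref{eq:phi}. Let $\bar b=b/n$ and
\[
\psi(\pi,z)=\max\Big\{m-\pi,\ \frac{mz}{\pi+z}\Big\},\qquad\text{with }\psi(0,0)=m .
\]
The following lemma is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:dual}
Under the assumptions of Theorem~\ref{thm:optimal}, there are finitely many \emph{types} $\tau$, each with a payment $\pi_\tau$ and rational numbers $w_\tau,z_\tau>0$, such that drawing $\pi_\tau$ with probability $w_\tau$ gives the same distribution as drawing $\pi_i$ for a uniformly random $i$, and
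\[
\sum_\tau w_\tau z_\tau=\bar b<\sum_\tau w_\tau\,\psi(\pi_\tau,z_\tau).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Take the types from Lemma~\ref{lem:dual}. Call $\tau$ a \emph{keeping} type if $\psi(\pi_\tau,z_\tau)=m-\pi_\tau$, and a \emph{replacing} type otherwise. In the deviation, voters of the first kind will keep their pre-selected projects, and voters of the second kind will give them up. Define
\[
(g_\tau,d_\tau)=
\begin{cases}
(m-\pi_\tau,\ z_\tau)&\text{for a keeping type,}\\
(m,\ z_\tau+\pi_\tau)&\text{for a replacing type,}
\end{cases}
\qquad\qquad q_\tau=\frac{w_\tau z_\tau}{\bar b}.
\]
Then $\sum_\tau q_\tau=1$ and $g_\tau/d_\tau=\psi(\pi_\tau,z_\tau)/z_\tau$, so $\sum_\tau q_\tau g_\tau/d_\tau>1$.

\medskip\noindent\emph{Parameters.} We choose the following, in this order:
\begin{enumerate}
\item[(1)] a rational $\sigma>0$ with $\sum_\tau q_\tau g_\tau/(d_\tau+\sigma)\ge1$;
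\item[(2)] a positive integer $v$ such that every $vq_\tau$ is an integer;
\item[(3)] a rational $X\ge\max_\tau(2v^2z_\tau+v\pi_\tau+v\sigma)$ such that every $s_\tau=Xq_\tau/(d_\tau+\sigma)$ is an integer multiple of $v$;
\item[(4)] an integer $K$ such that every $n_\tau=w_\tau Kn$ is a multiple of $v$ and is at least $2s_\tau$;
\item[(5)] a rational $\varepsilon\in(0,v\sigma]$ such that $X$, $Kb$ and all $v\pi_\tau$ are integer multiples of $\varepsilon$.
\end{enumerate}

\noindent\emph{Instance.} All projects cost $\varepsilon$. There are $n_\tau$ voters of type $\tau$, divided into \emph{blocks} of $v$ voters. Each block of type $\tau$ is the supporter set of $v\pi_\tau/\varepsilon$ projects, and these projects form $P_0$. Call a set of voters \emph{admissible} if it contains exactly $vq_\tau$ voters of each type $\tau$. Each admissible set is the supporter set of $X/\varepsilon$ further projects. Let $B_R=B=c(P_0)+Kb$.

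Every project has value $v$, so $P_0$ is a greedy prefix. Since $\varepsilon\le Kb$, we have $v^*=v$. A voter of type $\tau$ has $\mu_i(P_0)=v\pi_\tau$ and pays $\pi_\tau$. This proves (i).

\medskip\noindent\emph{The deviating group.} Let $W\supseteq P_0$ be feasible, and put $y_i=\mu_i(W\setminus P_0)$. The sum of $y_i$ over all voters of type $\tau$ is at most $vq_\tau Kb=vn_\tau z_\tau$. Order the blocks of type $\tau$ by increasing total $y_i$, and let $S_\tau$ be the union of the first $s_\tau/v$ blocks. Then $\sum_{i\in S_\tau}y_i\le vs_\tau z_\tau$. We took at most half of the blocks, so each chosen block has at most twice the average total. In particular, $y_i\le2v^2z_\tau$ for all $i\in S_\tau$. Let $S=\bigcup_\tau S_\tau$.

\medskip\noindent\emph{The deviating projects.} For $i\in S_\tau$, let $D_i=y_i+\varepsilon$ if $\tau$ is a keeping type, and $D_i=y_i+v\pi_\tau+\varepsilon$ otherwise. Each $D_i$ is a multiple of $\varepsilon$. By (3) and (5),
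\[
D_i\le X\qquad\text{and}\qquad\sum_{i\in S_\tau}D_i\le vs_\tau(d_\tau+\sigma)=vq_\tau X .
\]
We meet these demands with the wrap-around rule of \citet{McN59}. For each type $\tau$, write a list in which each $i\in S_\tau$ appears $D_i/\varepsilon$ times consecutively, and deal this list cyclically onto $X/\varepsilon$ piles. No pile receives the same voter twice, and no pile receives more than $vq_\tau$ voters of type $\tau$. After doing so for all types, extend each pile to an admissible set. There are enough projects to pick a different one for each pile, with that pile as its supporter set. We obtain a set $T_1\subseteq P\setminus P_0$ with $c(T_1)=X$ and $\mu_i(T_1)\ge D_i$ for all $i\in S$.

Let $T$ consist of $T_1$ and the pre-selected projects of the chosen blocks of keeping types. Every $i\in S_\tau$ has $\mu_i(T)\ge v\pi_\tau+y_i+\varepsilon=\mu_i(W)+\delta_i$, so $(S,T)$ is a deviation. By (1), we have $X\le\sum_\tau s_\tau g_\tau$. Therefore
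\[
c(T)=X+\sum_{\tau\text{ keeping}}s_\tau\pi_\tau\ \le\ \sum_\tau s_\tau g_\tau+\sum_{\tau\text{ keeping}}s_\tau\pi_\tau=m|S| .\qedhere
\]
\end{proof}

It follows that the EJR+ guarantee of \citet{BBU26} does not carry over to the core, and that the factor $1/2$ in Proposition~\ref{prop:compare} is optimal.

\begin{corollary}\label{cor:two}
For every $\eta>0$, there is an instance and a greedy prefix $P_0$ with $\aV=1$ such that no feasible outcome containing $P_0$ is in the $(\frac12+\eta)$-budget core up to one project.
\end{corollary}

\begin{proof}
Let $b=1$, $\pi_1=0$ and $\pi_2=\dots=\pi_n=1$, and write $m_n=\mS(\pi,b)$. For voter $1$, condition \eqref{eq:sr} gives $\theta\ge m_n$. If $m_n>1/2$, then every other voter needs $b_i\ge(\sqrt{m_n}-\sqrt{1-m_n})^2$. The budgets sum to $1$, so $m_n<\frac12+\eta$ for large $n$. Apply Theorem~\ref{thm:optimal} with $m=\frac12+\eta$. In the instance constructed there, $c(P_0)=K(n-1)$ and $B=Kn$. Each fair share is thus $1$, and $\aV=1$.
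\end{proof}

\section{Trading Off Welfare and Proportionality}\label{sec:welfare}

We now fix a target share $\alpha\in(0,1]$ and ask how much welfare can be kept. Let $\hat W$ be a feasible outcome of maximum welfare, and define
\[
\omega=\frac{uw(\hat W)}{nB}\qquad\text{and}\qquad\gamma=\frac{\max_{p\in P}c(p)}{B}.
\]
Thus $\omega$ is the fraction of the budget that the average voter approves at the optimum. We assume $\omega>0$. Simply splitting the budget between \alg{Greedy} and a core rule guarantees a utilitarian ratio of about $1-\alpha$.

Let $\mathcal R_\alpha$ be the following mixed rule. It runs \alg{Greedy} with early stopping, and takes the longest greedy prefix $P_0$ with
\begin{equation}\label{eq:stop}
c(P_0)+\frac1n\sum_{i\in N}\big(\alpha B-\mu_i(P_0)\big)_+\le B .
\end{equation}
It then runs \alg{Stable} with the \alg{Flat-Rate} method and rule budget $B$. The empty prefix satisfies \eqref{eq:stop}, and \eqref{eq:stop} says precisely that $P_0$ is feasible and $\aF\ge\alpha$. The share given to \alg{Greedy} therefore adapts to the instance.

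\begin{theorem}\label{thm:welfare}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item[(a)] The outcome of $\mathcal R_\alpha$ is in the $\alpha$-budget core up to one project. If $\omega\le1/2$, its utilitarian ratio is at least
\[
1-\alpha(1-\omega)-\gamma/\omega .
\]
If $\omega>1/2$, its utilitarian ratio is at least $1-\alpha/(4\omega)-\gamma/\omega$.
\item[(b)] For every rational $\omega\in(0,1)$ and every $\eta>0$, there is an instance with this $\omega$ and with $\gamma<\eta$ in which every feasible outcome in the $\alpha$-budget core up to one project has utilitarian ratio at most $1-\alpha(1-\omega)+\eta$. This remains true if only single voters may deviate, or if the core is replaced by $\alpha$-budget EJR+ up to any project.
\end{enumerate}
\end{theorem}

The error term $\gamma/\omega$ corresponds to the welfare of one unanimously approved project of maximum cost.

\begin{proof}
(a) Core membership follows from Proposition~\ref{prop:flat}. For the welfare bound, scale costs so that $B=1$. Write $s_q=|N_q|/n$ and $w(Y)=uw(Y)/n=\sum_{q\in Y}s_qc(q)$. The function
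\[
h(s)=s-\alpha s(1-s)=(1-\alpha)s+\alpha s^2
\]
is increasing on $[0,1]$. Let $W=P_0\cup W'$ be the outcome. We may assume $W\ne P$. We will show that
\begin{equation}\label{eq:goal}
w(W)\ \ge\ \omega-\alpha\max_{0\le s\le\omega}s(1-s)-\gamma ,
\end{equation}
which gives both bounds after dividing by $\omega$. Note that $w(W)\ge h(\omega)-\gamma$ implies \eqref{eq:goal}.

Let $P_0^+$ be the greedy prefix with one more project than $P_0$. Put $g=c(P_0)$ and $g^+=c(P_0^+)\le g+\gamma$. Since $P_0^+$ violates \eqref{eq:stop},
\begin{equation}\label{eq:viol}
g^++\frac1n\sum_{i\in N}\big(\alpha-\mu_i(P_0^+)\big)_+>1 .
\end{equation}

\medskip\noindent\textbf{Case 1:} $g^+>\alpha$.

We have $w(W)\ge w(P_0^+)-\gamma$. By the usual fractional knapsack bound for greedy prefixes, $w(P_0^+)\ge\omega\min\{g^+,1\}$. If $g^+\ge1$, we are done. Otherwise, note that $(\alpha-u)_+\le\alpha(1-u/g^+)$ for all $u\in[0,g^+]$. Then \eqref{eq:viol} gives
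\[
1<g^++\alpha\Big(1-\frac{w(P_0^+)}{g^+}\Big)\le g^++\alpha(1-\omega).
\]
Hence $w(P_0^+)\ge\omega g^+\ge h(\omega)$.

\medskip\noindent\textbf{Case 2:} $g^+\le\alpha$.

Let $p$ be the first project in the greedy order that is not in $W$, and let $s=s_p$. Let $G$ be the set of projects before $p$, so that $P_0\subseteq G\subseteq W$. Put $Z=\sum_{q\in G}(s_q-s)c(q)\ge0$. Every project outside $G$ has $s_q\le s$, so
\begin{equation}\label{eq:opt}
\omega\le s+Z .
\end{equation}
We bound three disjoint parts of $w(W)$.
\begin{itemize}
\item The projects in $P_0$ contribute $gs+\sum_{q\in P_0}(s_q-s)c(q)$.
\item The projects in $G\setminus P_0$ contribute at least $\sum_{q\in G\setminus P_0}(s_q-s)c(q)$ through voters outside $N_p$.
\item The projects in $W'$ contribute at least $(\alpha-g)s^2-\gamma s$ through voters in $N_p$. Indeed, every voter has $b_i\ge(\alpha-g)/n$. By (S2), $\sum_{i\in N_p}1/x_i\le n/(\alpha-g)$. The Cauchy--Schwarz inequality gives $\frac1n\sum_{i\in N_p}x_i\ge(\alpha-g)s^2$, and $\mu_i(W')\ge x_i-\gamma$.
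\end{itemize}
Adding them up, $w(W)\ge Z+\alpha s^2+gs(1-s)-\gamma s$.

In this case no term of \eqref{eq:viol} is truncated, so it reads $g^+-w(P_0^+)>1-\alpha$. Every $q\in P_0^+$ has $s_q\ge s$. Hence $g^+(1-s)>1-\alpha$, and $g(1-s)\ge1-\alpha-\gamma(1-s)$. We obtain
\[
w(W)\ge Z+h(s)-\gamma s(2-s)\ge Z+h(s)-\gamma .
\]
If $s\ge\omega$, this is at least $h(\omega)-\gamma$. If $s<\omega$, then by \eqref{eq:opt} it is at least $\omega-\alpha s(1-s)-\gamma$. This proves \eqref{eq:goal}.

\medskip
(b) We use the standard example of one bloc and many isolated voters \citep[cf.][]{LS20}. Take unit costs and $B=n^2$, where $\omega n$ is an integer. A bloc of $\omega n$ voters approves the same $B$ projects, and every other voter approves $B$ projects of her own. The optimal welfare is $\omega nB$. Under each of the stated requirements, every isolated voter receives at least $\lfloor\alpha n\rfloor$ of her projects. The welfare is then at most $\omega n\big(B-(1-\omega)n(\alpha n-1)\big)+B$, and the utilitarian ratio is at most $1-(1-\omega)(\alpha-1/n)+1/(\omega n)$. It remains to take $n$ large.
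\end{proof}

For $\omega\le1/2$ and small projects, protecting every coalition is thus no more expensive in the worst case than protecting single voters, and a two-stage rule is as good as any rule.

\section{Extensions}\label{sec:extensions}

\subsection{Multiwinner Voting}

If all costs equal $1$, then $\delta_i=1$ and satisfactions are integers. A deviation is then simply a set that every member of the group strictly prefers. The instances in our upper bounds have equal costs, which can be scaled to $1$.

\begin{corollary}
For multiwinner instances, Theorems~\ref{thm:main} and~\ref{thm:welfare}, Proposition~\ref{prop:flat} and Corollary~\ref{cor:two} hold for the exact $\alpha$-budget core. Theorem~\ref{thm:optimal} holds after scaling $\pi$, $b$ and $m$ by a common factor.
\end{corollary}

In a mixed-member system with approval ballots, $P_0$ is the set of directly elected candidates and $b$ is the number of top-up seats. The share $\aS$ then describes how much core stability these seats can be guaranteed to restore.

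\subsection{General Satisfaction Functions}

Suppose now that the $\mu_i$ are arbitrary non-negative additive functions, with $\mu_i(p)>0$ exactly when $p\in A_i$. Supporters of a project may disagree about its worth. With $v(p)=uw(p)/c(p)$, the \alg{Value-Based} payments and the \alg{Square-Root} method remain well defined. The proofs of Lemma~\ref{lem:stable}, Proposition~\ref{prop:compare} and Theorem~\ref{thm:main} never use cost satisfaction.

\begin{corollary}
Theorem~\ref{thm:main} and Proposition~\ref{prop:compare} hold for all additive satisfaction functions.
\end{corollary}

The guarantee remains optimal, since cost satisfaction is a special case. By contrast, Proposition~\ref{prop:flat} and Theorem~\ref{thm:welfare} do rely on cost satisfaction.

\section{Conclusion}

A later stage of a mixed rule can compensate for an earlier one even when the goal is the core. For EJR+, it suffices to equalize the sum of each voter's payment and budget. For the core, a weighted sum of their square roots must be controlled as well, and the resulting guarantee is optimal for every rational payment profile. We also showed that running \alg{Greedy} first gives the best possible worst-case trade-off with welfare whenever $\omega\le1/2$.

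Several questions remain. For $\omega>1/2$, our welfare bounds differ by $\alpha(\omega-\frac12)^2/\omega$. Our optimality results are worst-case statements, and a particular instance may admit a better completion. It would also be useful to implement \alg{Stable} efficiently and to test it on real elections. Finally, our guarantees concern the final outcome. We do not settle whether EJR can hold exactly after \emph{every} step of a sequential rule, which is a long-standing open problem \citep{BF26}.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{The Rule \alg{Stable}}

We use the following property of the Max-Payment-Entropy Rule. It is established in Lemma~2 and in the proof of Theorem~1 of \citet{Sko26}, building on \citet{BGP26}.

\begin{theorem}[\citealp{Sko26}]\label{thm:sko}
Consider a set $Q$ of projects, a budget $b'>0$, and $n'$ voters with additive utilities $u_j(p)\in[0,1]$, each of whom has positive utility for some project. There are a set $W'\subseteq Q$ with $c(W')\le b'$, reserves $r_j\ge0$, and payments $\rho_j(p)\ge0$ for $p\in W'$, such that:
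\begin{itemize}
\item $r_j+\sum_{p\in W'}\rho_j(p)=1$ for every voter $j$;
\item $\rho_j(p)\le r_ju_j(p)$ for all $j$, and $\sum_j\rho_j(p)\le n'c(p)/b'$, for every $p\in W'$;
\item $\sum_jr_ju_j(p)<n'c(p)/b'$ for every $p\in Q\setminus W'$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
The case $Q=\emptyset$ is trivial. Voters with $\mu_i(Q)=0$ cannot belong to $S$ in (S1) and contribute nothing to (S2), so we discard them. For $\varepsilon>0$, let $k_i=\lfloor b_i/\varepsilon\rfloor+1$ and $b'=\varepsilon\sum_ik_i$. There are finitely many subsets of $Q$. We may therefore take $\varepsilon$ so small that every subset of cost at most $b'$ has cost at most $\sum_ib_i$.

Replace each voter $i$ by $k_i$ clones with utilities $\mu_i/\delta_i$, and apply Theorem~\ref{thm:sko} with budget $b'$. Note that $n'/b'=1/\varepsilon$. For a clone $j$ of voter $i$, let $\lambda_j=\varepsilon r_j/\delta_i$, and define prices
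\[
t_j(p)=\varepsilon\rho_j(p)\quad\text{for }p\in W',\qquad\qquad t_j(p)=\lambda_j\mu_i(p)\quad\text{for }p\in Q\setminus W'.
\]
Then $t_j(p)\le\lambda_j\mu_i(p)$ for all $p\in Q$. Moreover, $\sum_jt_j(p)\le c(p)$, with strict inequality for $p\notin W'$. Finally,
\[
\varepsilon=\lambda_j\delta_i+t_j(W')\le\lambda_jx_i .
\]
So the numbers $\lambda_j$ of the clones of $i$ sum to at least $k_i\varepsilon/x_i\ge b_i/x_i$, which gives (S2).

For (S1), let $j$ be a clone of $i\in S$. Then
\begin{align*}
t_j(T)&=t_j(W')-t_j(W'\setminus T)+\lambda_j\mu_i(T\setminus W')\\
&\ge\varepsilon-\lambda_j\delta_i+\lambda_j\big(\mu_i(T)-\mu_i(W')\big)
=\varepsilon+\lambda_j\big(\mu_i(T)-x_i\big)\ \ge\ \varepsilon\,\frac{\mu_i(T)}{x_i},
\end{align*}
where the last step uses $\mu_i(T)\ge x_i$ and $\lambda_j\ge\varepsilon/x_i$. Since $S\ne\emptyset$, we have $T\not\subseteq W'$. Hence $c(T)>\sum_jt_j(T)\ge\sum_{i\in S}b_i\,\mu_i(T)/x_i$.
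\end{proof}

\subsection{The Dual of the \alg{Square-Root} Method}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The function $\psi(\pi,z)$ is continuous and non-decreasing in $z\ge0$, with values in $[0,m]$. For $\kappa\in[0,1]$,
\begin{equation}\label{eq:conj}
\sup_{z\ge0}\big(\psi(\pi,z)-\kappa z\big)=\max\Big\{m-\pi,\ \big(\sqrt m-\sqrt{\kappa\pi}\big)_+^2\Big\}=\varphi_{1-\kappa}(m,\pi).
\end{equation}
Indeed, if $\kappa\pi=0$ then both sides equal $m$. Otherwise, the concave function $mz/(\pi+z)-\kappa z$ is maximized at $z=(\sqrt{m\pi/\kappa}-\pi)_+$, where its value is $(\sqrt m-\sqrt{\kappa\pi})_+^2$.

For $t\ge0$, let $\Psi(t)$ be the supremum of $\E[\psi(\pi_i,z)]$ over all finitely supported distributions of pairs $(i,z)$ in which $i$ is uniform on $\{1,\dots,n\}$, $z\ge0$ and $\E[z]\le t$. The function $\Psi$ is bounded and non-decreasing, and it is concave because distributions can be mixed. It therefore has a supergradient $\kappa\ge0$ at $\bar b>0$.

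Suppose that $\Psi(\bar b)\le\bar b$. For all $z_1,\dots,z_n\ge0$ with mean $\bar z$, we then have
\[
\frac1n\sum_{i=1}^n\big(\psi(\pi_i,z_i)-\kappa z_i\big)\le\Psi(\bar z)-\kappa\bar z\le\Psi(\bar b)-\kappa\bar b\le(1-\kappa)\bar b .
\]
Taking all $z_i=0$ shows that $\kappa\le1$. Taking suprema and using \eqref{eq:conj} shows that \eqref{eq:phi} holds with $\theta=1-\kappa$. This contradicts $m>\mS(\pi,b)$.

So some distribution has $\E[z]\le\bar b<\E[\psi(\pi_i,z)]$. Scale all values of $z$ down slightly, so that both inequalities are strict. Next, perturb these values and the probabilities to rational numbers, keeping $i$ uniform and both inequalities strict. Finally, add the positive rational number $\bar b-\E[z]$ to every value of $z$. This does not decrease $\psi$. The points in the support of the resulting distribution are the required types, and their probabilities are the weights $w_\tau$.
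\end{proof}

\end{document}
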